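\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Prescribing the Handles of a Lagrangian Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hicks showed that a Lagrangian cobordism is exactly homotopic to a concatenation of suspensions and surgery traces, with one trace for each critical point of its perturbed height function. We show that the height function can be prescribed. On a connected embedded cobordism of dimension at least three, every Morse function which is standard on the ends becomes the height after a Hamiltonian isotopy. The isotopy can have arbitrarily small Hofer norm if the range of the function contains the range of the original height. In dimension two the statement fails for Hamiltonian isotopies but holds for exact homotopies. Consequently, the least number of surgeries in a decomposition is the Morse number of the underlying smooth cobordism. We also show that any two exactly homotopic Lagrangian immersions are joined by an exact homotopy of arbitrarily small Hofer norm.
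\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview: Surgery decompositions}
Let $X$ be a symplectic manifold of dimension $2n$. A Lagrangian cobordism $j:K\to X\times\CC$ in the sense of Arnold \cite{Arn80} comes with a function $h:K\to\RR$, the real part of the $\CC$-coordinate. We call $h$ the \emph{height}. Where $h$ has no critical points, the cobordism is the suspension of an exact homotopy of immersed Lagrangians in $X$ \cite{ALP94}. The models for a critical point are the surgery traces of Audin--Lalonde--Polterovich \cite{ALP94} and Haug \cite{Hau20}, which generalize Polterovich surgery \cite{Pol91}.

Hicks \cite{Hic23} proved that these pieces suffice. Every Lagrangian cobordism can be turned into a concatenation of suspensions and surgery traces by an exact homotopy of arbitrarily small Hofer norm. This leaves two questions.
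\begin{itemize}
\item The decomposition is read off from a perturbation of the given height, so the number and order of its handles depend on how $K$ happens to sit in $X\times\CC$. Which cancellations, slides and rearrangements of smooth handles can be carried out with Lagrangian handles?
\item Exact homotopy preserves neither embeddedness nor Floer theory. Which of these moves can be carried out by Hamiltonian isotopy, and at what cost in Hofer's metric?
\end{itemize}
For connected $K$ and $n\geq2$, we show that all of them can, at arbitrarily small cost.

\subsection{Overview: Embedded Morse theory and Hofer geometry}
The smooth version of the problem belongs to embedded Morse theory, developed by Rourke \cite{Rou70}, Perron \cite{Per75} and Borodzik--Powell \cite{BP16}. There one deforms the ambient height through functions without critical points, and the obstructions to cancelling handles disappear by general position in codimension at least three. We borrow this point of view. In our setting the new ambient function must also be conjugate to the old one by a Hamiltonian diffeomorphism of small norm. The norm estimate relies on the familiar fact that Hamiltonian motions confined to thin sets are cheap; compare Usher \cite{Ush14}.

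The closest symplectic results concern the topology of $K$. Su\'arez \cite{Sua17} showed that an embedded exact cobordism of dimension at least six is smoothly trivial if it is orientable and spin and if it and its two ends are simply connected. This is a weak form of the conjecture of Biran and Cornea that exact cobordisms are Hamiltonian isotopic to suspensions of Hamiltonian isotopies. We know of no earlier result which prescribes, or minimizes the number of, the critical points of the height of a general Lagrangian cobordism.

\subsection{Outline and results}
Call a Morse function $f:K\to\RR$ \emph{admissible} if it agrees with $h$ outside a compact set. Section~\ref{sec:background} fixes conventions and treats general position. Section~\ref{sec:main} proves the main result.

\begin{theorem*}[Restatement of Theorem~\ref{thm:main}]
Let $n\geq2$, let $j:K\to X\times\CC$ be an embedded Lagrangian cobordism, and let $f$ be admissible. Suppose that $K$ is connected or, more generally, that $f$ has the same image on every component. Then there is a compactly supported Hamiltonian diffeomorphism $\phi$ such that $\phi\circ j$ has height $f$. If $h(K)\subset f(K)$, the Hofer norm of $\phi$ can be made arbitrarily small.
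\end{theorem*}

There is no hypothesis on $X$, and no exactness, monotonicity or orientability hypothesis on $K$. The inclusion $h(K)\subset f(K)$ is automatic when both ends are nonempty. It can always be arranged by composing $f$ with a diffeomorphism of $\RR$, which does not change the handle decomposition. Appendix~\ref{app:sharp} shows that none of the three conditions (on $n$, on the components, and on the range) can be omitted.

The proof has three steps. First, a function on $K$ is a height provided that it preserves the order of any two points which differ by a translation in the real direction. The cost is proportional to the width, in the imaginary direction, of the region where the height is changed. Second, a change of symplectic coordinates puts all of $K$ except finitely many small disks into an arbitrarily thin region. Third, an isotopy of $K$ makes $f$ agree with $h$ on the part which sticks out and makes it preserve the order of the relevant pairs.

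Section~\ref{sec:exact} turns to exact homotopies, for which all three conditions disappear.

\begin{theorem*}[Restatement of Theorem~\ref{thm:exact} and Corollary~\ref{cor:decomposition}]
Let $n\geq1$. Every admissible function on a possibly immersed Lagrangian cobordism becomes the height after an exact homotopy of arbitrarily small Hofer norm. In particular, the least number of surgery traces in a decomposition of $K$ equals the Morse number of $K$.
\end{theorem*}

The bound on the norm here, and in \cite{Hic23}, turns out to be automatic. By Theorem~\ref{thm:degenerate}, any exact homotopy can be replaced by one with the same endpoints and arbitrarily small norm. This rules out the conjecture in \cite[Section 3.3]{Hic23} that exact homotopies of small norm preserve unobstructedness. The bound in Theorem~\ref{thm:main} is of a different nature, since it refers to Hofer's nondegenerate norm on ambient diffeomorphisms.

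Our results have two limits. Cutting a cobordism into pieces with cylindrical ends remains an exact homotopy, as it must, because each surgery trace has an immersed end. Also, we do not control the self-intersections of the slices. We show that a smoothly trivial embedded cobordism of dimension at least three is Hamiltonian isotopic to the suspension of an exact \emph{homotopy} (Corollary~\ref{cor:suspension}), which is weaker than the Biran--Cornea conjecture.

\section{Background}\label{sec:background}

\subsection*{Notation}
Throughout, $(X,\omega)$ is a symplectic manifold of dimension $2n\geq2$ without boundary. We put $M=X\times\CC$, with points $(p,x,y)$ and symplectic form $\Omega=\omega+dx\wedge dy$. Hamiltonian vector fields are defined by $\iota_{\xi_H}\Omega=-dH$, so that $\xi_x=\partial_y$ and $dy(\xi_H)=\partial_xH$. Given $j:K\to M$ we write $h=x\circ j$, and we also write $y$ for $y\circ j$.

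\subsection{Cobordisms and their deformations}
A \emph{Lagrangian cobordism} is a Lagrangian immersion $j:K\to M$ with proper height $h$ which is cylindrical outside a compact set. That is, it is the product there of closed immersed Lagrangians $L^-,L^+$ in $X$ with rays in the negative and positive real axis. Either end may be empty. The \emph{Morse number} $\mu(K)$ is the least number of critical points of an admissible function. It depends only on the underlying smooth cobordism.

An \emph{exact homotopy} is a family of Lagrangian immersions $j_t$, $t\in[0,1]$, independent of $t$ outside a compact set, whose total map $J:K\times[0,1]\to M$ satisfies $J^*\Omega=dH\wedge dt$ for a compactly supported function $H$. Its \emph{Hofer norm} is $\int_0^1(\max H_t-\min H_t)\,dt$.

To treat embeddings and immersions together, we use the following convention. If $j$ is an embedding, a \emph{deformation} of $j$ is a family $\phi_t\circ j$, where $\phi_t$ is a compactly supported Hamiltonian isotopy of $M$, and its \emph{cost} is the Hofer length of $\phi_t$. Otherwise a deformation is any exact homotopy, and its cost is its Hofer norm. Two kinds of deformations have arbitrarily small cost.
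\begin{itemize}
\item We may replace $j$ by the graph of $dS$ in an (immersed) Weinstein neighborhood, where $S$ is compactly supported and $C^\infty$-small.
\item We may replace $j$ by $j\circ\psi$, where $\psi$ is the time-one map of a compactly supported isotopy of $K$. This exact homotopy has $H=0$. For an embedding it is induced by the cotangent lift of the isotopy. The Hamiltonian of the lift vanishes on the zero section and can be cut off arbitrarily close to it.
\end{itemize}
In particular, to realize $f$ as a height it is enough to realize some $f\circ\psi$.

\subsection{Previous work: Surgery traces}
The following statement is what the proof of \cite[Theorem 3.3.1]{Hic23} provides. We use it only in Corollary~\ref{cor:decomposition}. The index of a critical point is the number of negative squares of the Hessian.

\begin{theorem}[\cite{Hic23}]\label{thm:hicks}
Suppose that the height of a Lagrangian cobordism is Morse with distinct critical values. Then the cobordism is exactly homotopic, with arbitrarily small Hofer norm, to a concatenation of suspensions and standard surgery traces. There is one trace $K^{n-i,i+1}$ for each critical point of index $i$, and the traces occur in the order of the critical values.
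\end{theorem}

\subsection{Chords and general position}
Let $P_x(p,x,y)=(p,y)$ and $P_y(p,x,y)=(p,x)$ be the projections along $\partial_x$ and $\partial_y$. An \emph{$x$-chord} is a pair $(a,b)$ of points of $K$ with $P_xj(a)=P_xj(b)$ and $h(a)<h(b)$. A \emph{$y$-chord} is a pair with $P_yj(a)=P_yj(b)$ and $y(a)<y(b)$. Its \emph{length} is $y(b)-y(a)$.

Since $j$ is Lagrangian, $\partial_x$ is tangent to $K$ exactly at the critical points of $y$. These are therefore the points where $P_xj$ fails to be an immersion. Likewise $P_yj$ fails to be an immersion exactly at the critical points of $h$. No point is critical for both functions.

\begin{definition}
We say that $j$ is in \emph{general position} on an open set $U\subset K$ if its restriction to $U$ has the following properties.
\begin{enumerate}[(G1)]
\item The functions $h$ and $y$ have finitely many critical points, all nondegenerate. The map $j$ has finitely many multiple points, all transverse double points.
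\item The maps $P_xj$ and $P_yj$ are self-transverse. For either map, a critical point of $h$ or $y$ is the only point in its fiber.
\item If $n\geq2$, every fiber of $P_xj$ or $P_yj$ has at most two points.
\end{enumerate}
\end{definition}

In this case the chords of either kind in $U$ form a $1$-manifold. When $n\geq2$, its two endpoint maps are injective immersions with disjoint images.

\begin{lemma}\label{lem:generic}
Let $U\subset K$ be open and relatively compact. An arbitrarily $C^\infty$-small deformation puts $j$ in general position on $U$. It can be chosen to change $h$ only in a prescribed neighborhood of $\Crit(h)$.
\end{lemma}

\begin{proof}
Perturb by graphs of $dS$. The $2$-jets of $S$ at distinct points are independent, and the map which sends a $2$-jet to the corresponding point of $M$ and Lagrangian tangent plane is a submersion. So the multijet transversality theorem applies to conditions on points and tangent planes.

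Being critical for $h$ or for $y$ has codimension $n+1$. For two points, lying in one fiber of a projection has codimension $2n+1$, and having the same image in $M$ has codimension $2n+2$. Now (G1) follows on a neighborhood of $\overline U$. Property (G2) follows from $(n+1)+(2n+1)>2(n+1)$. Property (G3) follows from $2(2n+1)>3(n+1)$, which holds for $n\geq2$.

Finally, the new height is $C^\infty$-close to $h$. Away from $\Crit(h)$ we recover $h$ from it by a small reparameterization along gradient lines.
\end{proof}

\section{Morse functions are height functions}\label{sec:main}

\subsection{Changing the real coordinate}

\begin{lemma}\label{lem:straighten}
Let $F_t:M\to\RR$, $t\in[0,1]$, be a smooth family with $F_0=x$ and $\partial_xF_t>0$. Suppose that all $F_t-x$ are supported in one compact subset of $\{|y|<\ell\}$. Then there is a compactly supported Hamiltonian isotopy $\phi_t$ with $x\circ\phi_t\circ j=F_t\circ j$, of Hofer length at most
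\[4\ell\,\sup|\partial_tF_t/\partial_xF_t|.\]
\end{lemma}

\begin{proof}
The field $\xi_{F_t}$ equals $\partial_y$ outside a compact set, so it has a complete flow $\Phi_t^s$. Along this flow $y$ increases at the rate $\partial_xF_t$, which is bounded below by a positive constant. Hence
\[H_t(z)=\int_{-\infty}^0(\partial_tF_t)(\Phi_t^s(z))\,ds\]
is a smooth function, and $dH_t(\xi_{F_t})=\partial_tF_t$. Using $y$ as the variable of integration gives $|H_t|\leq2\ell\sup|\partial_tF_t/\partial_xF_t|$.

The function $H_t$ vanishes for $y\leq-\ell$, and also for $(p,x)$ outside a compact set. It is independent of $y$ for $y\geq\ell$. It therefore generates an isotopy $\rho_t$ along which $y$ changes at a bounded rate. We have
\[\frac{d}{dt}(F_t\circ\rho_t)=\big(\partial_tF_t-dH_t(\xi_{F_t})\big)\circ\rho_t=0,\]
so $x\circ\rho_t^{-1}=F_t$. Since $y$ is bounded on $K$, we can cut off $H_t$ at large values of $y$ without changing $\rho_t^{-1}\circ j$. Let $\phi_t$ be the inverse of the resulting isotopy.
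\end{proof}

\begin{prop}\label{prop:criterion}
Let $g:K\to\RR$ be smooth, and let $A=\supp(g-h)$. Suppose that:
\begin{enumerate}[(i)]
\item $A$ is compact, and $|h|<r$, $|g|<r$ and $|y|<2\delta$ on $A$;
\item $A$ contains no critical point of $y$ and no multiple point of $j$;
\item $g(a)<g(b)$ for every $x$-chord $(a,b)$.
\end{enumerate}
Then there is a compactly supported Hamiltonian isotopy of Hofer length at most $16r\delta$ which takes $j$ to a cobordism with height $g$.
\end{prop}

\begin{proof}
We first find $F:M\to\RR$ with $F\circ j=g$ and $\partial_xF>0$, such that $F-x$ is compactly supported in $\{|x|\leq r,\ |y|<2\delta\}$. These conditions are preserved by convex combinations whose coefficients are functions of $(p,y)$. Over the complement of $P_xj(A)$ we can use $F=x$. So it suffices to construct $F$ over a neighborhood of each $w\in P_xj(A)$.

By (ii), the points of $A$ over $w$ are isolated in their fiber. So they form a finite set $a_1,\dots,a_k$, and their heights $x_1,\dots,x_k$ are distinct. Let $T\subset\RR$ consist of $\{|x|\geq r\}$ and the heights of all other points of $K$ over $w$. This set is closed and contains no $x_i$.

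Since $g=h$ at those other points, (i) and (iii) show that $g(a_i)$ lies in the same component of $\RR\setminus T$ as $x_i$. By (iii), the $g(a_i)$ are ordered like the $x_i$. Choose an increasing diffeomorphism $\theta$ of $\RR$ which is the identity near $T$ and has $\theta(x_i)=g(a_i)$.

The map $P_xj$ embeds a neighborhood of $a_i$. So there is a function $e_i(p,y)$ with $e_i\circ P_xj=g-\theta\circ h$ near $a_i$, and $e_i(w)=0$. Take cutoff functions $\chi_i(x)$, equal to $1$ near $x_i$, whose supports are disjoint from each other and from $T$. Put
\[F=\theta(x)+\sum_i\chi_i(x)e_i(p,y).\]
Over a small neighborhood of $w$ we have $\partial_xF>0$. By properness, each point of $K$ over this neighborhood is either close to some $a_i$, or lies outside $A$ and has height close to $T$. In both cases $F\circ j=g$. This completes the construction of $F$.

For fixed $(p,y)$, the map $x\mapsto F(p,x,y)$ is a diffeomorphism of $\RR$ supported in $[-r,r]$. Let $\sigma$ be its inverse, and let $F_t(p,\cdot,y)$ be the inverse of $(1-t)\id+t\sigma$. Then
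\[|\partial_tF_t/\partial_xF_t|=|\sigma(F_t)-F_t|\leq2r.\]
Apply Lemma~\ref{lem:straighten} with $\ell=2\delta$.
\end{proof}

\subsection{Changing the imaginary coordinate}
To make $\delta$ small we change coordinates. This has no cost, because Hofer length is invariant under conjugation.

\begin{claim}\label{claim:shear}
For every compactly supported $G:X\times\RR\to\RR$ there is a symplectomorphism $\Theta$ of $M$ with $x\circ\Theta=x$ and $y\circ\Theta=y-G(p,x)$. It takes Lagrangian cobordisms to Lagrangian cobordisms.
\end{claim}

\begin{proof}
Let $\sigma_x$ be the flow on $X$ of the Hamiltonian $G(\cdot,x)$, with $x$ as time and $\sigma_x=\id$ for $x\ll0$. Define $\Theta^{-1}(p,x,y)=(\sigma_x(p),x,y+G(\sigma_x(p),x))$. Under this map $\omega$ pulls back to $\omega-dx\wedge\sigma_x^*d_XG$, while $dx\wedge dy$ pulls back to $dx\wedge dy+dx\wedge\sigma_x^*d_XG$. For large $|x|$ the map is the product of a symplectomorphism of $X$ with the identity of $\CC$.
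\end{proof}

We call $\Theta$ a \emph{shear}. A deformation of $\Theta\circ j$ conjugates to a deformation of $j$ with the same cost and the same final height.

\begin{definition}
A \emph{marked disk} is a closed $(n+1)$-disk $B_i\subset K$, lying in a chart with coordinates $(w_1,\dots,w_n,h)$, together with a compact set $Z_i\subset\Int B_i$. The set $Z_i$ may be empty, and it must be mapped into itself when $w_1$ is multiplied by any number in $[0,1]$.

Given finitely many disjoint marked disks, write $B=\bigcup B_i$ and $Z=\bigcup Z_i$. We say that $j$ is \emph{$\delta$-thin} relative to them if
\begin{equation}\label{eq:thin}
|y|<\delta\ \text{ on }K\setminus\Int B,\qquad
|y|<2\delta\ \text{ on }K\setminus\Int Z,\qquad
|y|>\delta\ \text{ on }Z.
\end{equation}
\end{definition}

\begin{prop}\label{prop:thin}
Let $n\geq2$, and suppose that $j$ is cylindrical near $\{|h|\geq R\}$. Let $\mathcal J$ be a family of open intervals covering $h(K)$, and let $\delta_0>0$. By a shear and two arbitrarily $C^\infty$-small deformations, which leave $h$ unchanged on $\{|h|\geq R\}$, we can arrange that:
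\begin{itemize}
\item $j$ is in general position on $\{|h|<R+1\}$;
\item $j$ is $\delta$-thin, for some $\delta<\delta_0$, relative to marked disks $B_i\subset\{|h|<R\}$;
\item each $h(B_i)$ is contained in a member of $\mathcal J$.
\end{itemize}
\end{prop}

\begin{proof}
Use Lemma~\ref{lem:generic} to put $j$ in general position on $\{|h|<R+1\}$, keeping $|y|<\delta_0/2$ on $\{|h|\geq R\}$. Choose $\delta\in(\delta_0/2,\delta_0)$ so that $2\delta$ is a regular value of the length of $y$-chords in $\{|h|<R+1\}$. Call a $y$-chord \emph{long} if its length is at least $2\delta$. The endpoints of a $y$-chord have the same height. So the long chords lie in $\{|h|<R\}$, and they form a compact $1$-manifold with boundary.

\emph{The disks.} Cut this $1$-manifold into short intervals, an even number on each circle, and label them alternately $+$ and $-$. To a $+$ interval assign the arc traced by the upper endpoints of its chords. To a $-$ interval assign the arc traced by the lower endpoints. By (G2) and (G3), these arcs are pairwise disjoint and miss $\Crit(h)$.

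Since $n\geq2$, near each point of the endpoint curves there is a function $w_1$ which vanishes on the curve and has $dw_1$ independent of $dh$. So, if the intervals are short enough, each arc lies in $\{w_1=0\}$ in a chart $(w_1,\dots,w_n,h)$, and its heights lie in one member of $\mathcal J$. Choose small disjoint disks $B_i$ around the arcs. Let $Z_i$ be the closed $\rho$-neighborhood of the $i$-th arc in the Euclidean metric of its chart. Write $Z=Z^+\sqcup Z^-$ according to the labels. For small $\rho$ the following hold.
\begin{enumerate}[(a)]
\item Every long chord $(a,b)$ has $b\in\Int Z^+$ or $a\in\Int Z^-$.
\item A fiber of $P_yj$ which meets $Z$ is either a single point or a chord $(a,b)$ with $a\notin Z^+$ and $b\notin Z^-$.
\item A $y$-chord with both endpoints in $Z$ has length greater than $2\delta$.
\end{enumerate}
Property (a) holds by construction. Properties (b) and (c) hold with the arcs in place of $Z$; for (c), note that such a chord is a common endpoint of two of the intervals. They persist for small $\rho$ by compactness, because $P_yj$ is locally injective along the arcs.

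\emph{The shear.} We seek $G$ such that $Y=y-G\circ P_yj$ satisfies
\[
|Y|<\delta\ \text{ on }K\setminus\Int B,\qquad
|Y|<2\delta\ \text{ on }K\setminus\Int Z,\qquad
\pm Y>\delta\ \text{ on }Z^\pm.
\]
These are strict convex conditions imposed on closed sets, and $P_yj$ is proper. So a constant value of $G$ which works on one fiber also works on nearby fibers. Outside a compact subset of $X\times\RR$ the value $0$ works. By a partition of unity, it suffices to find a value for each fiber separately.

If the fiber misses $Z$, then by (a) its $y$-values lie in a closed interval of length less than $2\delta$. Center that interval at $0$. If the fiber is a single point of $Z^\pm$, set $Y=\pm3\delta/2$. By (b), the remaining fibers are chords $(a,b)$, say of length $\lambda$. Up to the symmetry which exchanges $+$ and $-$, there are three cases.
\begin{itemize}
\item If $b\in Z^+$, $a\notin Z$ and $\lambda<2\delta$, set $Y(b)=\delta+\frac12\min(\lambda,\delta)$. Then $|Y(a)|<\delta$.
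\item If $b\in Z^+$, $a\notin Z$ and $\lambda\geq2\delta$, then $b\in\Int Z^+$ by (a). Set $Y(a)=0$.
\item If $b\in Z^+$ and $a\in Z^-$, then $\lambda>2\delta$ by (c), and by (a) we may assume $b\in\Int Z^+$. Take $Y(a)$ slightly less than $-\delta$. Then $Y(b)>\delta$.
\end{itemize}

Apply the shear of Claim~\ref{claim:shear}. Then apply Lemma~\ref{lem:generic} once more, without changing $h$ near $B$. The strict inequalities \eqref{eq:thin} survive this last perturbation.
\end{proof}

\subsection{Prescribing the height}

\begin{theorem}\label{thm:main}
Let $n\geq2$, let $j:K\to M$ be a Lagrangian cobordism, and let $f$ be an admissible function with the same image on every component of $K$. Then some deformation takes $j$ to a cobordism with height $f$. If $h(K)\subset f(K)$, the cost of the deformation can be made arbitrarily small.
\end{theorem}

Fix such an $f$. Let $I$ be the interior of the interval $f(K)$, and let $E$ be the finite set of global maxima and minima of $f$. For $c$ near $\inf I$, each component of $\{f<c\}\setminus E$ is a product $N\times(\inf I,c)$ on which $f$ is the projection. Here $N$ is a sphere or a component of $L^-$. The same description holds near $\sup I$. By hypothesis, every component of $K$ contains such products at both the bottom and the top.

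\subsubsection{Flow boxes}
A \emph{flow box} over an open interval $J$ is a chart $\RR^n\times J$ in $K$ on which $f$ is the projection. We say that $q\in K\setminus E$ \emph{drains} if, for every $c>f(q)$, the function $f$ has infimum $\inf I$ on the component of $\{f<c\}\setminus E$ containing $q$.

\begin{claim}\label{claim:boxes}
There is a cover $\mathcal J$ of $I$ by open intervals such that, over each $J\in\mathcal J$, every component of $K$ contains a flow box all of whose points drain.
\end{claim}

\begin{proof}
There are finitely many components, so we may assume that $K$ is connected. For $c\in I$, let $W_c$ be the union of those components of $\{f<c\}\setminus E$ on which $f$ has infimum $\inf I$. It is nonempty, and $W_c=\bigcup_{c'<c}W_{c'}$.

The frontier of $W_c$ lies in $f^{-1}(c)$ and separates $K\setminus E$. It is therefore infinite, and so it contains a regular point. Let $O$ be a flow box around that point. Choose $q'\in O\cap W_c$, and then $c'<c$ with $q'\in W_{c'}$. Let $q\in O$ and suppose that $c''>f(q)>c'$. The connected set $O\cap\{f<c''\}$ contains both $q$ and $q'$, so $q\in W_{c''}$. Thus every point of the flow box $O\cap\{f>c'\}$ drains.
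\end{proof}

\subsubsection{Reordering the chords}

\begin{prop}\label{prop:reorder}
Suppose that $h(K)\subset I$, that $f=h$ and $dh\neq0$ on $\{|h|\geq R\}$, and that $|f|<R$ on $\{|h|<R\}$. Suppose that $j$ satisfies the conclusions of Proposition~\ref{prop:thin} for the cover $\mathcal J$ of Claim~\ref{claim:boxes}. Then there is a compactly supported isotopy of $K$, with time-one map $\psi$, such that $g=f\circ\psi$ satisfies the hypotheses of Proposition~\ref{prop:criterion} with $r=R+1$.
\end{prop}

\begin{proof}
Choose $R_0\in(R,R+1)$ so that $\{|h|=R_0\}$ contains no critical point of $y$ and no double point of $j$. Put $K_0=\{|h|\leq R_0\}$, and let $S\subset\Int K_0$ be the finite set of such points in $K_0$.

All our isotopies will be compactly supported in $\Int K_0$. Then $|g|<R_0$ on $\Int K_0$ and $g=h$ elsewhere. So $g(a)<g(b)$ holds automatically for $x$-chords with an endpoint outside $\Int K_0$. Let $\Delta$ be the $1$-manifold of $x$-chords with both endpoints in $\Int K_0$. In view of \eqref{eq:thin}, it suffices to arrange that
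\begin{equation}\label{eq:goal}
g=h\ \text{ near }Z\cup S,\qquad g(a)<g(b)\ \text{ for all }(a,b)\in\Delta.
\end{equation}

A limit of $x$-chords in $K_0\times K_0$ is either an $x$-chord or a pair of points of $S$. Let $\Gamma\subset K_0$ be the union of $S$ and the endpoints of all $x$-chords in $K_0\times K_0$. It is compact, and it lies in the union of a finite set and an immersed curve. By (G2), (G3) and compactness of $K_0$, near an endpoint of a chord in $\Delta$ the set $\Gamma$ consists only of the corresponding endpoint curve.

\emph{Step 1: More disks.}
Any finite set of regular points of $h$ in $\Int K_0$ can be brought into $\Int B$. To do so, slightly enlarge the old disks so that none of the points lies on their boundary, and add small disks with empty marking around those which remain outside. This preserves our hypotheses, except that the disks now lie in $\Int K_0$.

Do this first for $S$. The chords of $\Delta$ with an endpoint outside $\Int B$ then form a relatively compact subset of the manifold of $x$-chords in $\{|h|<R+1\}$. So they meet only finitely many circle components of $\Delta$. A second application ensures that every circle component of $\Delta$ contains a chord with both endpoints in $\Int B$.

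\emph{Step 2: Placing the disks.}
For each $i$, take a flow box from Claim~\ref{claim:boxes} in the component containing $B_i$, over an interval containing $h(B_i)$. In it choose a closed cylinder $C_i=D^n\times[c_i,c_i']\subset\Int K_0$ with $h(B_i)\subset(c_i,c_i')$. Since $n\geq2$, we can choose disjoint axes, and hence thin disjoint cylinders.

Use coordinates on $C_i$ in which the axis is $\{w=0\}$. For small $\kappa>0$, the map
\[(w_1,\dots,w_n,h)\longmapsto(\pm\kappa w_1,\kappa w_2,\dots,\kappa w_n,h)\]
embeds $B_i$ in $\Int C_i$ and pulls $f$ back to $h$. On an orientable component, choose the sign so that it preserves orientation. By the disk theorem \cite[Chapter 8, Section 3]{Hir76}, all these embeddings are induced by one isotopy of $\Int K_0$.

Pull back $f$, $E$ and the cylinders by this isotopy. We may thus assume that $f=h$ on $B$ and that $B_i\subset\Int C_i$. After a further small isotopy supported near $E$, we may also assume that $E\cap\Gamma=\emptyset$.

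Put $V=\Int K_0\setminus(E\cup Z)$. The image $f(V)$ is an open interval. We call the product neighborhoods of its bottom and top the \emph{low ends} and \emph{high ends} of $V$, and we take them small enough to miss the cylinders.

From a point of $C_i\setminus Z_i$ we can reach $\partial C_i$ at a constant value of $f$, without meeting $Z$, by increasing $|w_1|$. Moreover, every nonempty set $\partial C_i\cap\{f<c\}$ is connected. So a path in $\{f<c\}$ whose endpoints lie outside the interiors of the cylinders can be rerouted along their boundaries, staying in $\{f<c\}$. This has two consequences.
\begin{enumerate}[(a)]
\item The intersection of $V$ with each component of $K$ is connected.
\item For each $q\in B\setminus Z$ and $c>f(q)$, there is a path in $V\cap\{f<c\}$ from $q$ to a low end.
\end{enumerate}

\emph{Step 3: Locating the chords to be corrected.}
Let $\mathcal C=\{(a,b)\in V\times V: f(a)<f(b)\}$. Call a pair \emph{good} if it can be joined in $\mathcal C$ to a pair with $a$ in a low end and $b$ in a high end. This is an open condition.

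Every pair in $\mathcal C$ with $a,b\in B$ is good. Indeed, by (b) we can move $a$ to a low end while keeping it below $b$. By (a) there is a path in $V$ from $b$ to a high end. Move $a$ down its low end until it is below this entire path, and then move $b$.

Let $N\subset\Delta$ be the closed set of chords which are not good and which have an endpoint outside $\Int B$. All chords in $\Delta\setminus N$ satisfy $f(a)<f(b)$. The two endpoints of an $x$-chord have the same value of $y$, so \eqref{eq:thin} gives $|y|<\delta$ on $N$. Hence $N$ lies in the open set $\Delta^\circ\subset\Delta$ of chords with no endpoint in $Z$. Every chord in $\Delta^\circ\setminus N$ is good.

We claim that $N$ is compact. Let $(a,b)\in K_0\times K_0$ be a limit of chords in $N$. Since $S\subset\Int B$, the pair is a chord. Since $|y|\leq\delta$ there, it has no endpoint in $Z$. If it is not in $\Delta$, then $h(b)=R_0$ or $h(a)=-R_0$. If both hold, all nearby pairs in $V\times V$ are good. If only $h(b)=R_0$ holds, join $a$ to a low end by a path in $V$. On this path $f$ is bounded away from $R_0$, so again all nearby pairs are good. The last case is symmetric. Each case contradicts the choice of $(a,b)$, which proves the claim.

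By Step 1, $N$ contains no circle component of $\Delta$. It therefore lies in the interiors of finitely many disjoint compact intervals in $\Delta^\circ$ whose endpoints are good.

\emph{Step 4: Finger moves.}
Let $(a(s),b(s))$, $s\in[0,1]$, be one of these intervals. We construct an isotopy whose time-one map $\psi$ has $f(\psi(a(s)))<f(\psi(b(s)))$ for all $s$. It will be compactly supported in $V$, and it will be the identity near every point of $\Gamma$ outside the interiors of the arcs $a$ and $b$. Replacing $f$ by $f\circ\psi$ then keeps the endpoints of the other intervals good. So treating the intervals one at a time gives \eqref{eq:goal}.

Choose $0<s_0<s_1<1$ so that $(a(s),b(s))$ is good for $s\leq s_0$ and for $s\geq s_1$. For $k=0,1$, choose a path $(\alpha_k,\beta_k)$ in $\mathcal C$ from $(a(s_k),b(s_k))$ to a pair in a low end and a high end. Prolong the $\alpha_k$ down their low ends and the $\beta_k$ up their high ends. This does not raise the maximum of $f$ on $\alpha_k$ or lower its minimum on $\beta_k$. We may therefore assume that:
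\begin{itemize}
\item the tips of $\alpha_0$ and $\alpha_1$ are lower than every point of $b\cup\beta_0\cup\beta_1$;
\item the tips of $\beta_0$ and $\beta_1$ are higher than every point of $a\cup\alpha_0\cup\alpha_1$.
\end{itemize}
Since $\dim K\geq3$, a small perturbation makes these four paths disjoint embedded arcs. We may assume that they meet $\Gamma$ only at their initial points, and are not tangent to it there.

By an isotopy supported in thin neighborhoods of these arcs, push fingers of $a$ along $\alpha_0,\alpha_1$ and fingers of $b$ along $\beta_0,\beta_1$. Call the resulting arcs $\tilde a$ and $\tilde b$. Move two points forward along them as follows.
\begin{enumerate}[(1)]
\item Move both points together up to $s_0$, and then out to the tips of the first fingers, following $(\alpha_0,\beta_0)$.
\item Hold the point on $\tilde b$ fixed, and move the other to the tip of the second finger of $\tilde a$.
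\item Hold the point on $\tilde a$ fixed, and move the other to the tip of the second finger of $\tilde b$.
\item Move both points back along $(\alpha_1,\beta_1)$, and then together to $s=1$.
\end{enumerate}
If the fingers are thin, this is a path in the open set
\[\{(s,s')\in[0,1]^2: f(\tilde a(s))<f(\tilde b(s'))\}.\]
It is nondecreasing in both coordinates, and it follows the diagonal near its endpoints. Approximate it within this open set by the graph of a diffeomorphism $\tau$ of $[0,1]$ which is the identity near $0$ and $1$. A final isotopy, supported near the interior of $\tilde b$, slides $\tilde b(s)$ to $\tilde b(\tau(s))$. The composite isotopy has the required properties.
\end{proof}

\subsubsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a compactly supported diffeomorphism $\theta$ of $\RR$ with $\theta(h(K))\subset I$. If $h(K)\subset f(K)$, we can take $\theta$ arbitrarily $C^\infty$-close to the identity. The cotangent lift of an isotopy from $\id$ to $\theta$, cut off far from its effect on $K$, is a deformation which changes the height to $\theta\circ h$. Its cost is small when $\theta$ is close to the identity. So we may assume that $h(K)\subset I$, and we must realize $f$ at arbitrarily small cost.

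Choose $R$ so that $j$ is cylindrical and $f=h$ near $\{|h|\geq R\}$, and so that $|f|<R$ on $\{|h|<R\}$. Given $\delta_0>0$, apply Proposition~\ref{prop:thin} with the cover from Claim~\ref{claim:boxes}. The inclusion $h(K)\subset I$ survives its small deformations. By Propositions~\ref{prop:reorder} and~\ref{prop:criterion}, some $f\circ\psi$ is then realized at cost at most $16(R+1)\delta_0$. Reparameterize by $\psi^{-1}$, and conjugate by the shear to return to the original coordinates. All other deformations had arbitrarily small cost, and $R$ was chosen before $\delta_0$. So the total cost can be made arbitrarily small.
\end{proof}

\begin{corollary}\label{cor:suspension}
Let $n\geq2$. An embedded Lagrangian cobordism is Hamiltonian isotopic to the suspension of an exact homotopy if and only if it is trivial as a smooth cobordism. In that case the isotopy can be given arbitrarily small Hofer length.
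\end{corollary}

\begin{proof}
A smoothly trivial cobordism has an admissible function without critical points, and this function has image $\RR$ on every component. Apply Theorem~\ref{thm:main}. The converse is immediate.
\end{proof}

The corollary applies to all Lagrangian $s$-cobordisms of dimension at least six, and in particular to the exact cobordisms treated in \cite{Sua17}.

\section{Exact homotopies}\label{sec:exact}

\subsection{The Hofer norm of an exact homotopy}
The next result is closely related to the small-energy isotopies of loose Legendrians found by Dimitroglou Rizell--Sullivan \cite{DRS} and Nakamura \cite{Nak21}. We give a direct proof, which works in every dimension and needs no exactness assumption on the ambient manifold.

\begin{theorem}\label{thm:degenerate}
Let $L$ be a manifold of dimension $m\geq1$. Any two exactly homotopic Lagrangian immersions of $L$ into a symplectic manifold are joined by exact homotopies of arbitrarily small Hofer norm.
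\end{theorem}

\begin{proof}
Let $i_t$ be an exact homotopy, and fix $t_0$. For $t$ near $t_0$, the immersion $i_t$ is, up to reparameterization, the graph of $dS$ in a Weinstein neighborhood of $i_{t_0}$. Here $S$ is compactly supported and $C^\infty$-small. Split $S$ by a fixed partition of unity. Fiberwise translation by an exact form preserves the norm of a homotopy. So, by compactness of $[0,1]$, it suffices to prove the following local statement.

\emph{Let $b$ be supported in $Q=(-1,1)^m$. The zero section of $T^*\RR^m$ is joined to the graph of $db$ by exact homotopies of arbitrarily small norm. They are supported in a fixed bounded set, and they stay arbitrarily close to $\{c\,db:0\leq c\leq1\}$.}

The idea is to fold the zero section into many sheets and to share the motion among them. Write points of $\RR^m$ as $(\tau,q)\in\RR\times\RR^{m-1}$. Fix three compactly supported functions:
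\begin{itemize}
\item $\chi(q)$, equal to $1$ on $[-2,2]^{m-1}$;
\item $p_0(\tau)$, supported in $(-4,4)$, with $p_0'>0$ on $[-3,3]$;
\item $\beta(\tau)$, supported in $(4,5)$, with integral $1$.
\end{itemize}
Let $\mathcal W$ be the convex set of functions $w(\tau,q)$ which equal $\tau$ outside a compact subset of $(-3,3)\times(-2,2)^{m-1}$ and have $|w|<3$ inside this box. For $w\in\mathcal W$ put
\[p=\chi p_0-\beta\int_\RR\chi p_0\,\partial_\tau w\,d\tau,\qquad z=\int_{-\infty}^\tau p\,\partial_\tau w\,d\tau.\]
Both functions are compactly supported. The map
\[i_w(\tau,q)=\big((w,q);\,(p,\ \partial_qz-p\,\partial_qw)\big)\in T^*\RR^m\]
pulls the Liouville form $\lambda$ back to $dz$. It is an immersion, because $\partial_\tau p>0$ wherever $\partial_\tau w=0$.

Let $\eta>0$, and let $c(\tau,q)$ be locally constant on $\Lambda_w=\{(\tau,q):(w,q)\in\overline Q\}$. Using the linear structure of the fibers, define
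\[i_{w,c}=\eta\,i_w+c\,db.\]
Locally this is a translate of $\eta\,i_w$ by an exact form. So it is a Lagrangian immersion, with primitive $\eta z+c\,b(w,q)$.

A family $i_s$ with primitives $z_s$ is an exact homotopy with $H=\pm(\partial_sz_s-\lambda(\partial_si_s))$. Suppose that $w$ varies while $c$ stays locally constant on $\Lambda_w$, jointly in $(s,\tau,q)$. Then the terms involving $b$ cancel, and $H=O(\eta)$. If instead $w$ is fixed and $c$ varies, then $H=\pm(\partial_sc)\,b(w,q)$.

Choose points $\tau_1<\dots<\tau_{2N}$ in $(-3,-2)$, and define
\[c^{\rm ev}=1-\frac{\#\{k\text{ even}:\tau_k<\tau\}}N,\qquad
c^{\rm odd}=1-\frac{\#\{k\text{ odd}:\tau_k<\tau\}}N.\]
These differ by at most $1/N$. Let $w^0=\tau$. Choose $w^1,w^2\in\mathcal W$ such that, for $q\in[-1,1]^{m-1}$,
\[w^1(\tau_k,q)=2(-1)^{k+1},\qquad w^2(\tau,q)\geq2\ \text{ for }\tau\geq\tau_1.\]
Now concatenate the following homotopies, each linear in the data which it changes.
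\begin{enumerate}[(1)]
\item Move the zero section to the graph $\eta\,i_{w^0}$. This equals $i_{w^0,c^{\rm ev}}$, since $c^{\rm ev}=0$ on $\Lambda_{w^0}$.
\item Move $w^0$ to $w^1$ with $c=c^{\rm ev}$. This is allowed because $w\leq-2$ at the even $\tau_k$ throughout.
\item Move $c^{\rm ev}$ to $c^{\rm odd}$ with $w=w^1$.
\item Move $w^1$ to $w^2$ with $c=c^{\rm odd}$. This is allowed because $w\geq2$ at the odd $\tau_k$ throughout. At the end, $c^{\rm odd}=1$ on $\Lambda_{w^2}$.
\item Move $w^2$ to $w^0$ with $c=1$, and then move $\eta\,i_{w^0}+db$ to $db$.
\end{enumerate}
Step (3) has norm at most $2\sup|b|/N$. The other steps have norm $O(\eta)$, with a constant depending on $N$. Choose $N$ large and then $\eta$ small.
\end{proof}

\begin{remark}
The conjecture at the end of \cite[Section 3.3]{Hic23} asserts that an exact homotopy preserves unobstructedness if its norm is less than the valuation of a bounding cochain. By Theorem~\ref{thm:degenerate}, it would imply that all exact homotopies do so, and this is false. The zero section of $T^*S^1$ is exactly homotopic to a curve with two small kinks of opposite sign. Each kink bounds a teardrop of least area among the polygons with a corner at its double point. The curve is therefore obstructed, by the valuation argument of \cite[Section 5.1.1]{Hic23}.
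\end{remark}

\subsection{Cobordisms of dimension two}
When $n=1$, the endpoint curves of the chords can no longer be moved past each other. We use the results of Section~\ref{sec:main} only near the critical points, and we use convex integration elsewhere.

\begin{prop}\label{prop:surfaces}
Let $n=1$ and let $f$ be admissible. Then $j$ is exactly homotopic to a cobordism with height $f$.
\end{prop}

\begin{proof}
\emph{Step 1: Near the critical points.}
Choose $R$ so that $j$ is cylindrical and $f=h$ near $\{|h|\geq R\}$. Put $j$ in general position on $\{|h|<R+1\}$. Choose a generic path $f_t$ from $h$ to $f$, constant near $t=0$ and equal to $h$ on $\{|h|\geq R\}$. Its critical points form a compact curve $\tilde C$ in $W=K\times[0,1]$. Let $C\subset K$ be the projection of $\tilde C$.

Replace $f_t$ by $f_t\circ\rho_t$, where $\rho_t$ is a generic small isotopy supported in $\{|h|<R\}$ and trivial near $t=0$. The critical points of $y$ have codimension $2$ in $K$, and the pairs of distinct points in one fiber of $P_xj$ have codimension $3$ in $K\times K$. So we may assume that $C$ misses the critical points of $y$ and that $P_xj$ is injective on $C$. For the part of $C$ coming from $t$ near $0$, this follows from (G2). Hence $P_xj$ embeds a neighborhood of $C$.

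Choose compactly supported functions $G_t(p,y)$, zero for $t$ near $0$, with $G_t\circ P_xj=f_t-h$ near $C$. Let $\chi(x)$ be a cutoff function, equal to $1$ on $[-R,R]$, with $|\chi'G_t|<1$. Apply Lemma~\ref{lem:straighten} to $F_t=x+\chi G_t$. We obtain an exact homotopy $J=(u,\tilde h,\tilde y):W\to M$, starting at $j$, whose height at time $t$ equals $f_t$ near $C$. The identity $J^*\Omega=dH\wedge dt$ says that
\[u^*\omega=d\vartheta,\qquad\text{where }\ \vartheta=\tilde y\,d\tilde h+H\,dt.\]

Write $\hat f(q,t)=f_t(q)$. Choose a closed neighborhood $A_0\subset K$ of $C$ and the ends, with smooth boundary, and choose $\eta>0$, so that $\tilde h=\hat f$ near
\[A=(A_0\times[0,1])\cup(K\times[0,\eta]).\]
On $W\setminus\tilde C$ consider the line field $\mathcal L=\ker d\hat f\cap\ker dt$. Near $A$ we have $\vartheta|_{\mathcal L}=0$. We also have $du|_{\mathcal L}\neq0$ there, because $\partial_y$ is tangent to a Lagrangian only at critical points of the height.

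\emph{Step 2: Immersing the level curves.}
The closure of $W\setminus A$ deformation retracts onto its intersection with $A$. So $du|_{\mathcal L}$ extends from a neighborhood of $A$ to a nowhere zero section of $\operatorname{Hom}(\mathcal L,u^*TX)$ over $W\setminus\tilde C$.

The differential relation $du|_{\mathcal L}\neq0$ is open. It is also ample, since it meets each principal subspace in the empty set, the whole plane, or the complement of a point. By Gromov's convex integration theorem, open ample relations satisfy the relative $h$-principle \cite[Theorem 18.4.1]{EM02}. We may therefore homotope $u$, relative to a neighborhood of $A$, so that $du|_{\mathcal L}\neq0$ everywhere.

Whenever we change $u$ by a homotopy $u_s$, we add $\int u_s^*(\iota_{\partial_su_s}\omega)\,ds$ to $\vartheta$. This preserves the equation $u^*\omega=d\vartheta$.

\emph{Step 3: Correcting areas.}
We next arrange that $\vartheta|_{\mathcal L}=dz|_{\mathcal L}$ for a function $z$ vanishing near $A$. Write $\vartheta|_{\mathcal L}$ as a finite sum of sections $\alpha_k$ of $\mathcal L^*$, each compactly supported in a box $(-1,1)\times P\subset W\setminus A$. Here $\mathcal L$ is tangent to the first factor, and $P$ is a disk or half-disk.

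We treat the boxes in turn. It suffices to homotope $u$ inside a box, keeping $du|_{\mathcal L}\neq0$, so that each arc $(-1,1)\times\{v\}$ sweeps out a prescribed signed area $a(v)$. Indeed, for the right compactly supported function $a$, the sum of $\alpha_k$ and the change in $\vartheta$ has integral zero on every arc. It then has a primitive along $\mathcal L$ which is compactly supported in the box.

For $v$ near $\supp a$, choose a smooth family of area-preserving embeddings $E_v:D\to X$ of a small round disk, with $E_v(s,0)=u(s,v)$. Let $\gamma:\RR\to\Int D$ be a unit speed curve with $\gamma(0)=0$ and unit normal $\nu$ satisfying $\nu(0)=(1,0)$. Take $\gamma$ to be eventually periodic in both directions. For small $|s|$, the map $e(s,\tau)=\gamma(\tau)+s\nu(\tau)$ is an immersion into $D$ with Jacobian bounded away from zero.

Let $\chi_0\geq0$ be a bump function with small support around $0$. The arcs $c_\tau(s)=e(s,\tau\chi_0(s))$ are immersed, and they agree with $(s,0)$ outside $\supp\chi_0$. The signed area swept out between $c_0$ and $c_\tau$ has $\tau$-derivative bounded away from zero, so it is a diffeomorphism of $\RR$. Replace $u(s,v)$ by $E_v(c_{\tau(v)}(s))$, where $\tau(v)$ corresponds to the area $a(v)$.

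\emph{Step 4: Recovering the imaginary coordinate.}
The form $\vartheta-dz$ vanishes on $\mathcal L$. So on $W\setminus\tilde C$ there are unique smooth functions $y'$ and $H'$ with
\[\vartheta-dz=y'\,d\hat f+H'\,dt.\]
Near $A$ they equal $\tilde y$ and $H$, so they extend smoothly over $\tilde C$. The map $J'=(u,\hat f,y')$ satisfies $J'^*\Omega=dH'\wedge dt$, and it agrees with $J$ near $A$. For each $t$ it is an immersion: this is known near $\tilde C$, and elsewhere $df_t\neq0$ and $du$ is injective on $\ker df_t$. Thus $J'$ is an exact homotopy from $j$ to a cobordism with height $f\circ\rho_1$. Reparameterize by $\rho_1^{-1}$.
\end{proof}

\subsection{Decompositions with the fewest surgeries}

\begin{theorem}\label{thm:exact}
Let $n\geq1$, let $j:K\to M$ be any Lagrangian cobordism, and let $f$ be admissible. Then an exact homotopy of arbitrarily small Hofer norm takes $j$ to a cobordism with height $f$.
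\end{theorem}

\begin{proof}
For $n\geq2$, apply Theorem~\ref{thm:main} to each component separately. For $n=1$, apply Proposition~\ref{prop:surfaces}. Then apply Theorem~\ref{thm:degenerate}.
\end{proof}

The statement fails for $n=0$, since a curve in $\CC$ with a kink is not regularly homotopic to a graph.

\begin{corollary}\label{cor:decomposition}
Let $n\geq1$, and let $f$ be admissible with distinct critical values. Then $j$ is exactly homotopic, with arbitrarily small Hofer norm, to a concatenation of suspensions and standard surgery traces. There is one trace $K^{n-i,i+1}$ for each critical point of $f$ of index $i$, and the traces occur in the order of the critical values.

In particular, the least number of surgery traces in a decomposition of $j$ is $\mu(K)$. This number is attained by a decomposition whose traces are ordered by index.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:exact} and~\ref{thm:hicks}. Conversely, the height of a concatenation with $k$ traces is an admissible function on $K$ with $k$ critical points, so $k\geq\mu(K)$. Finally, the critical points of any admissible function can be ordered by index without changing their number.
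\end{proof}

If $K$ is embedded and connected and $n\geq2$, Theorem~\ref{thm:main} carries out all the cancellation and rearrangement in this corollary by a Hamiltonian isotopy of arbitrarily small Hofer length. Only the final application of Theorem~\ref{thm:hicks} leaves the Hamiltonian isotopy class.

\appendix
\section{The hypotheses of the main theorem}\label{app:sharp}

The examples below are closed Lagrangians in $\CC^{n+1}$, regarded as cobordisms with empty ends. Every Morse function on them is admissible.

\subsection{Knotted Lagrangian surfaces}
Non-orientable Lagrangian surfaces in $\CC^2$ whose knotting is detected by the fundamental group of the complement were constructed by Dimitroglou Rizell and Lawrence \cite[Corollary 6.3]{DRL25}. The following elementary construction gives the lower bound we need.

\begin{prop}\label{prop:knotted}
For each $r\geq2$ there is a closed connected embedded Lagrangian surface $K\subset\CC^2$ with the following property. If $\phi$ is any diffeomorphism of $\CC^2$ and $x\circ\phi|_K$ is Morse, then this function has at least $r$ local minima.
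\end{prop}

Every closed connected surface has a Morse function with a single local minimum. So Theorem~\ref{thm:main} fails for $n=1$, even without the bound on the cost.

\begin{proof}
If a linear coordinate restricts to a Morse function with $k$ local minima on a closed surface in $\RR^4$, then the fundamental group of the complement has $k$ generators \cite[Section 6.2]{GS99}. It therefore suffices to find $K$ such that $\pi_1(\CC^2\setminus K)$ surjects onto a group which needs $r$ generators.

Let $G=(\ZZ/3)^{r-1}\rtimes\ZZ/2$, where $\ZZ/2$ acts by $-1$. Call the elements outside $(\ZZ/3)^{r-1}$ reflections. They have order two, they are all conjugate, and $r$ of them generate $G$. No fewer than $r$ elements generate $G$, because a generating set can be changed into one reflection together with a spanning set of $(\ZZ/3)^{r-1}$.

Start with the union $K$ of $r$ product tori in disjoint balls. The group of its complement is a free product. Linking numbers mod $2$ give a surjection $\varrho:\pi_1(\CC^2\setminus K)\to G$ which sends all meridians to reflections. We show how to reduce the number of components by one while keeping such a surjection.

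Join two components by an embedded arc with interior in the complement of $K$. Since $\varrho$ is onto and all reflections are conjugate, we can choose the arc so that the meridians at its two ends, compared along the arc, have the same image $s\in G$. Let $O$ be a thin ball around the arc, meeting $K$ in two standard disks. The group $\pi_1(O\setminus K)$ is generated by the two meridians. So on this group $\varrho$ is the mod $2$ linking number, with values in $\langle s\rangle$.

By a Hamiltonian isotopy supported in $\Int O$, move the first disk so that it meets the second transversely in a nonempty set. Resolve all intersection points by Polterovich surgery \cite{Pol91}. This gives a connected embedded Lagrangian $\Sigma\subset O$ which agrees with $K$ near $\partial O$.

The mod $2$ linking number with $\Sigma$ defines a homomorphism $\pi_1(O\setminus\Sigma)\to\langle s\rangle$ which agrees with $\varrho$ on $\partial O\setminus K$. By van Kampen's theorem we obtain a homomorphism from the group of the complement of $(K\setminus O)\cup\Sigma$ to $G$. It sends meridians to reflections. It is onto, because $\pi_1(\CC^2\setminus K)$ is generated by loops outside $\Int O$. After $r-1$ steps the surface is connected.
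\end{proof}

These surfaces are non-orientable. We do not decide whether the Hamiltonian statement holds for orientable surfaces.

\subsection{Components and ranges}

\begin{example}
The hypothesis on components cannot be omitted. Let $K_1\subset\CC^{n+1}$ be a closed connected embedded Lagrangian, and take a Darboux ball in which it is $\RR^{n+1}$. Let $\gamma$ be a small embedded loop in the open upper half-plane, close to $0$. Then
\[K_2=\{\gamma(s)v: s\in S^1,\ v\in S^n\subset\RR^{n+1}\}\]
is an embedded Lagrangian disjoint from $K_1$. The sphere $\gamma(0)S^n\subset K_2$ links $K_1$ once mod $2$. So no isotopy separates $K_1$ and $K_2$ by a hyperplane. A Morse function with disjoint images on the two components is therefore never a height.
\end{example}

\begin{example}
The inclusion $h(K)\subset f(K)$ is necessary for the bound on the norm. Let $K\subset\CC^{n+1}$ be closed, connected and embedded, and suppose that $h(q)\notin f(K)$ for some $q\in K$. Then every $\phi$ which realizes $f$ moves $K$ off one fixed ball around $q$.

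Choose a Hamiltonian diffeomorphism $\chi$ supported in this ball with $\chi(K)\neq K$. Since $\chi(\phi(K))=\phi(K)$, the Lagrangian Hofer distance from $K$ to $\chi(K)$ is at most twice the norm of $\phi$. This distance is positive, by Chekanov's theorem that the Lagrangian Hofer distance is nondegenerate for closed Lagrangians in tame symplectic manifolds \cite{Che00}. So the norms of all such $\phi$ are bounded away from zero.
\end{example}

\end{document}
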